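\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\La}{\Lambda}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
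\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lie}{Lie}

\title{Second Exterior Powers in Iwasawa Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $p$-adic CM types of a CM field give rise to two characteristic ideals, which the CM main conjectures identify with Katz $p$-adic $L$-functions. Bleher, Chinburg, Greenberg, Kakde, Sharifi, and Taylor described their common zeros in codimension two, up to an error term, by a quotient of the top exterior power of an Iwasawa module of rank $\ell$. This quotient has a known Galois-theoretic meaning only for $\ell\le2$. We show that the second exterior power suffices for every $\ell$. For coprime ideals, we obtain a formula in terms of two Galois groups that has no error term and holds for all characters. We also give a formula without the coprimality assumption, and we relate the common zeros of $n$ characteristic ideals to higher terms of the lower central series.
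\end{abstract}

\section{Introduction}

A main conjecture equates the divisor of a torsion Iwasawa module with that of a $p$-adic $L$-function. A CM field has one such conjecture for each $p$-adic CM type. This gives several divisors on a single Iwasawa algebra, and one may ask which Galois groups are measured by their intersections. For imaginary quadratic fields, the answer was found in \cite{BCGKPST} in terms of unramified Iwasawa modules. For general CM fields, the relevant Iwasawa module can have any rank $\ell$, and \cite{BCGKST} works with a quotient of its $\ell$th exterior power. That quotient is related there to Galois groups for $\ell\le 2$. The case $\ell>2$ is left open, with the expectation that homology in degree $\ell-2$ will be needed \cite[Rem.~1.5]{BCGKST}.

In this paper, we show that extensions of nilpotency class two are enough for all $\ell$. Theorem A computes the intersection of two coprime characteristic ideals exactly, as a combination of the second Chern classes of two Galois groups. Theorem B removes the coprimality assumption. Theorem C concerns $n$ CM types and codimension $n$.

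We now fix notation. Let $p$ be an odd prime, and let $E$ be a CM field of degree $2d$ in which every prime over $p$ of the maximal totally real subfield splits. Let $\psi$ be a $p$-adic character of the absolute Galois group of $E$ of finite order prime to $p$. Let $F$ be the field cut out by $\psi$ and the Teichm\"uller character $\omega$, and let $K$ be the compositum of $F$ with all $\zp$-extensions of $E$. Write $\mc G=\Gal(K/E)=\Delta\times\Gamma$, with $\Delta\cong\Gal(F/E)$ and $\Gamma=\Gal(K/F)$. Set
$$\Omega=\zp[\![\mc G]\!]\quad\text{and}\quad\La=\zp[\psi][\![\Gamma]\!].$$
Through $\psi$, the ring $\La$ is a direct factor of $\Omega$, and we set $A^\psi=A\otimes_\Omega\La$. In \cite{BCGKST}, the coefficients are extended to the Witt vectors of $\overline{\mathbb F}_p$. This extension is faithfully flat, and we omit it so that our modules are actual Galois groups.

If a finitely generated $\La$-module $A$ is supported in codimension at least $n$, its $n$th Chern class is $c_n(A)=\sum_\q\len(A_\q)[\q]$, summed over primes of height $n$. For general $A$, we write $t_n(A)$ for $c_n$ of the largest submodule with such support, and $A_\tf$ for the largest torsion-free quotient.

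For a set $\Sigma$ of primes of $E$ over $p$, let $X_\Sigma$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $\Sigma$. A CM type is a set $\Sigma$ containing exactly one prime from each conjugate pair over $p$, and $X_\Sigma^\psi$ is then torsion \cite[Thm.~1.2.2]{HT}. Fix distinct CM types $\mc S_1$ and $\mc S_2$ with union $\mc S$, and put
\begin{equation}\label{eq:notation}
\mc T_i=\mc S-\mc S_i,\qquad X=X_{\mc S}^\psi,\qquad X_i=X_{\mc S_i}^\psi,\qquad I_i=\ker(X\to X_i).
\end{equation}
The rank of $X$ is $\ell=\sum_{\p\in\mc T_i}[E_\p:\qp]$. Let $\mc L_i$ generate the characteristic ideal of $X_i$. The main conjecture for $\mc S_i$ says that, after extension of coefficients, $\mc L_i$ may be taken to be a Katz $p$-adic $L$-function. We do not assume it. Let $\theta$ be a gcd of $\mc L_1$ and $\mc L_2$.

The main result \cite[Thm.~A]{BCGKST} is the equality
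\begin{equation}\label{eq:old}
t_2\left(\frac{\La}{(\mc L_1,\mc L_2)}\right)
=t_2\left(\frac{(\ext^\ell X)_\tf}{\ext^\ell I_1+\ext^\ell I_2}\right)
+t_2\left(\frac{\theta}{\theta_0}\cdot\frac{\La}{\mathfrak f}\right),
\end{equation}
where $\theta_0$ is a certain divisor of $\theta$ and $\mathfrak f$ is the Fitting ideal of an $\Ext^2$-group of a dual Iwasawa module. It requires the hypothesis
\begin{equation}\label{eq:hyp}
\psi|_{\Delta_\p}\ne1\text{ for }\p\in\overline{\mc S}\quad\text{and}\quad\omega\psi^{-1}|_{\Delta_\p}\neq1\text{ for }\p\in\mc S
\end{equation}
on decomposition groups, without which another error term appears \cite[Thm.~5.9]{BCGKST}. Kataoka \cite{Kataoka} refined \eqref{eq:old} to an exact sequence, valid at primes of any height away from trivial zeros, and allowed $p$ to divide $[F:E]$. His result retains both the top exterior power and the Fitting ideal. An analogue of \cite{BCGKPST} for elliptic curves is due to Lei and Palvannan \cite{LP}.

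\begin{definition}\label{def:V}
Let $L$ and $K_i$ be the extensions of $K$ with Galois groups $X_{\mc S}$ and $X_{\mc S_i}$. As in \cite[Def.~1.4]{BCGKST}, let $N$ be the largest pro-$p$ extension of $L$ that is unramified outside $\mc S$ and Galois over $E$, such that $U=\Gal(N/L)$ is central in $\Gal(N/K)$ and the commutator pairing $X_{\mc S}\times X_{\mc S}\to U$ satisfies $\langle gx,y\rangle=\langle x,gy\rangle$ for all $g\in\mc G$. Let $M$ be the largest subextension of $N/L$ that is abelian over both $K_1$ and $K_2$. Set $V=\Gal(M/L)$.
\end{definition}

The groups $U$ and $V$ are $\Omega$-modules under $g\cdot\langle x,y\rangle=\langle gx,y\rangle$, the square root of the conjugation action used in \cite{BCGKST}. The extension $M/L$ is unramified outside $\mc S_1\cap\mc S_2$. If the two CM types differ at one pair of primes, of any degree, then $V$ is the largest quotient module of $U$ with this property (Proposition \ref{prop:ram}).

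\begin{thmA}
Let $\psi$ and the distinct CM types $\mc S_1$ and $\mc S_2$ be arbitrary.
\begin{enumerate}
\item[(i)] The modules $\La/(\mc L_1,\mc L_2)$ and $V^\psi\oplus X_{\mc S_1\cap\mc S_2}^\psi$ have the same support. If $\ell\ge2$, this is also the support of $V^\psi$.
\item[(ii)] If $\mc L_1$ and $\mc L_2$ are relatively prime, then
\begin{equation}\label{eq:main}
c_2\left(\frac{\La}{(\mc L_1,\mc L_2)}\right)=c_2(V^\psi)+(2-\ell)\,c_2(X_{\mc S_1\cap\mc S_2}^\psi).
\end{equation}
\end{enumerate}
\end{thmA}

Neither the Fitting ideal nor the trivial zeros contribute a correction to \eqref{eq:main}. For example, if $E$ has just two primes over $p$, then $\ell=d$, and both groups on the right are Galois groups of everywhere unramified extensions.

\begin{remark}
For $\ell=1$, formula \eqref{eq:main} recovers \cite[Thm.~C]{BCGKST}; see Remark \ref{rem:rank1}. For $\ell=2$, its right-hand side is simply $c_2(V^\psi)$. The corresponding formula \cite[Thm.~7.9]{BCGKST} concerns a quotient of $V^\psi$, has an error term, and holds only modulo trivial zeros. Part (i) also shows that, for $\ell\ge2$, the pseudo-nullity of $V^\psi$, which is left open there, is equivalent to the coprimality of $\mc L_1$ and $\mc L_2$.
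\end{remark}

If $\theta$ is not a unit, we shrink the fields $K_i$. For each $i$, choose a common quotient $X_i'$ of $X_i$ and $X_\tf$, compatibly with the maps from $X$, that has characteristic ideal $(\mc L_i/\theta)$ and no nonzero pseudo-null submodule. This is always possible by Lemma \ref{lem:shrink}. Let $K_i'\subset K_i$ be the field with $\Gal(K_i'/K)=X_i'$. Let $N'$ be the subfield of $N$ for which the commutator pairing identifies $\Gal(N'/L)$ with $\ext^2X_\tf$. Let $N_1$, $N_2$, and $N_{12}$ be the largest subextensions of $N'/L$ that are abelian over $K_1'$, $K_2'$, and $K_1'K_2'$, respectively.

\begin{thmB}
For all $\psi$, $\mc S_1$, $\mc S_2$, and all choices of the $X_i'$, the $\La$-modules
$$V'=\Gal((N_1\cap N_2)/L),\quad Q'=\Gal(N_{12}/N_1N_2),\quad C'=\Gal((K_1'\cap K_2')/K)$$
are pseudo-null, and
$$t_2\left(\frac{\La}{(\mc L_1,\mc L_2)}\right)=c_2(V')-c_2(Q')+(2-\ell)\,c_2(C').$$
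Moreover, $Q'_\q=0$ for each height two prime $\q$ such that $\theta\notin\q$ or $(X_\tf)_\q$ is free.
\end{thmB}

Finally, let $\mc S$ be the union of $n\ge2$ distinct CM types $\mc S_1,\dots,\mc S_n$, with the notation extended accordingly. Let $\Pi$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $\mc S$. In Section \ref{s:lcs}, we define a $\La$-module $V_k$ for each $k\geq 2$. It is the quotient of the $k$th graded piece of the lower central series of $\Pi$ obtained by making commutators $\La$-multilinear and requiring nilpotency class less than $k$ over each $K_i$. For $n=2$, we have $V_2=V^\psi$.

\begin{thmC}
Assume \eqref{eq:hyp}, and suppose that $(\mc L_1,\dots,\mc L_n)$ has height at least $n$. Let $\q$ be a prime of height $n$, and let $m$ be the length of $\La_\q/(\mc L_1,\dots,\mc L_n)$.
\begin{enumerate}
\item[(i)] If $X_\q\to\bigoplus_iX_{i,\q}$ is surjective, then $\len(V_{n,\q})=(n-1)!\,m$.
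\item[(ii)] If $\ell\ge2$ and $X_\q$ is free, then
$$\lim_{k\to\infty}\frac{\len(V_{k,\q})}{k^{n-1}\ell^{k-n}}=m.$$
\end{enumerate}
\end{thmC}

The module $X_\q$ is free at every prime allowed in \cite[Thm.~B]{BCGKST}, so part (ii) gives a Galois-theoretic meaning to the multiplicities in codimension $n$ arising from that theorem.

Two questions remain. For $n\ge3$, we have no formula at primes where both conditions of Theorem C fail, and Remark \ref{rem:n3} shows that the direct analogue of \eqref{eq:main} cannot follow from module theory alone. Also, our proofs use the regularity of $\La$, so they do not cover Kataoka's equivariant setting.

\section{CM fields}

Let $\mc S$ be a union of $n\ge2$ distinct CM types, with notation as in \eqref{eq:notation}. For $\p$ over $p$, let $\mc G_\p$ and $\Gamma_\p$ be the decomposition groups in $\mc G$ and $\Gamma$. Let $\mathfrak I_\p$ be the inertia group in the maximal abelian pro-$p$ extension of a completion $K_\p$ of $K$ over $\p$. Let $I_\p$ be the compact $\Omega$-module induced from $\mathfrak I_\p$. We write $\chi_p$ for the cyclotomic character.

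The following statements are taken from \cite{BCGKST}, whose numbering is given in parentheses.

\begin{proposition}\label{prop:input}\
\begin{enumerate}
\item[(i)] The field $K_\p$ contains the unramified $\zp$-extension of $E_\p$ \textup{(Lem.~3.1)}.
\item[(ii)] Each $I_\p^\psi$ is torsion-free of rank $[E_\p:\qp]$. The map $\bigoplus_{\p\in\mc T_i}I_\p\to X_{\mc S}$ is injective with cokernel $X_{\mc S_i}$ \textup{(Lem.~3.2 and its proof, for all characters of $\Delta$)}.
\item[(iii)] Each $X_\Sigma$ is a submodule of a finitely generated $\Omega$-module $Y_\Sigma$ such that $Y_\Sigma/X_\Sigma$ embeds in $\bigoplus_{\p\mid p,\,\p\notin\Sigma}\zp[\![\mc G/\mc G_\p]\!]$. One has $Y_\varnothing=\mathrm H^2_{\mathrm{Iw}}(K,\zp(1))$. If $\Sigma$ is a CM type, then $Y_\Sigma$ has projective dimension at most one \textup{(Lem.~2.4 and Cor.~2.8)}.
\item[(iv)] If $\q$ has height two and $(I_\p^\psi)_\q$ is not free, then $E_\p=\qp$ and $\gamma-\chi_p(\gamma)\in\q$ for all $\gamma\in\Gamma_\p$ \textup{(Cor.~2.13)}.
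\item[(v)] One has $\mathrm H^2(\Pi,\qp/\zp)=0$. The commutator identifies the completed exterior square of $X_{\mc S}$ over $\zp$ with the second graded piece of the lower central series of $\Pi$ \textup{(Lem.~7.2 and Cor.~6.5)}.
\end{enumerate}
\end{proposition}

In (v), we have used that inflation from the maximal pro-$p$ quotient of a profinite group is injective on $\mathrm H^2$.

\begin{corollary}\label{cor:pure}
The module $X_i$ has no nonzero pseudo-null submodule, and its support is that of $\La/(\mc L_i)$. The torsion submodule of $X$ injects into each $X_i$. If the $\mc L_i$ have no common factor, then $X$ is torsion-free.
\end{corollary}

\begin{proof}
By (iii) and the Auslander--Buchsbaum formula, all associated primes of the torsion module $X_i$ have height one. This gives the first statement. The second holds because $I_i$ is torsion-free by (ii), and the third follows from the first two.
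\end{proof}

The next lemma is the reason that trivial zeros do not affect Theorem A. Its proof extends that of \cite[Lem.~3.1]{BCGKST}.

\begin{lemma}\label{lem:onefree}
Let $n=2$, and let $\q$ be a height two prime of $\La$. Then $I_{1,\q}$ is free, or $I_{2,\q}$ is free, or $X_\q=I_{1,\q}+I_{2,\q}$.
\end{lemma}

\begin{proof}
Suppose that neither module is free. By Proposition \ref{prop:input}(ii) and (iv), there are degree one primes $\p\in\mc T_1$ and $\p'\in\mc T_2$ such that $\q$ contains $\gamma-\chi_p(\gamma)$ for all $\gamma$ in $\Gamma'=\Gamma_\p\Gamma_{\p'}$. These elements generate an ideal whose height is the rank of $\Gamma'$, so this rank is at most two. As $\mc T_1\cap\mc T_2=\varnothing$, we have $\p\ne\p'$.

We claim that $d=1$. Let $\sigma$ run over the embeddings $E\to\overline{\Q}_p$, and let $\tau$ and $\tau'$ be the ones inducing $\p$ and $\p'$. Consider tuples of integers $a=(a_\sigma)$ with $a_\sigma+a_{\bar\sigma}$ independent of $\sigma$. The function $u\mapsto\sum a_\sigma\log\sigma(u)$ on $(\mc O_E\otimes\zp)^\times$ kills the real units, and hence all global units. By class field theory, it comes from a homomorphism $\lambda_a\colon\Gamma\to\overline{\Q}_p$. Since $a_\tau$ and $a_{\tau'}$ can be prescribed freely, the inertia groups at $\p$ and $\p'$ generate a subgroup of rank two, which therefore has finite index in $\Gamma'$.

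Thus $\lambda_a$ kills $\Gamma_\p$ whenever $a_\tau=a_{\tau'}=0$. Let $\pi$ generate a positive power of $\p$. For such $a$, reciprocity gives $\sum a_\sigma\log\sigma(\pi)=0$, so the $p$-adic unit $\prod\sigma(\pi)^{a_\sigma}$ is a root of unity. If $\p'\ne\bar\p$, take $a$ to be the indicator function of a set that contains one embedding from each conjugate pair and avoids $\tau$ and $\tau'$. The product is then an algebraic integer that is not a unit, a contradiction. If $\p'=\bar\p$ and $d>1$, take $a_\sigma=1$ and $a_{\bar\sigma}=-1$ for one $\sigma\notin\{\tau,\tau'\}$, with all other entries zero. Then $\pi/\bar\pi$ is a root of unity, which is again impossible. This proves the claim.

Now $E$ is imaginary quadratic, so $X/(I_1+I_2)=X_\varnothing^\psi$, and the fixed field $F'$ of $\Gamma'$ is a finite abelian extension of $E$. The Galois group $G$ of the maximal extension of $F'$ unramified outside $p$ has $p$-cohomological dimension at most two. Hence $Y_\varnothing(-1)_{\Gamma'}\cong\mathrm H^2(G,\zp)$. This group is finite, because Leopoldt's conjecture holds for $F'$ \cite{Brumer}. As $\q$ is not maximal, Nakayama's lemma gives $(Y_\varnothing^\psi)_\q=0$, and so $(X_\varnothing^\psi)_\q=0$.
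\end{proof}

\section{Second exterior powers}\label{s:algebra}

In this section, $R$ is a Noetherian ring and all modules are finitely generated. For a submodule $\mc J$ of $\mc X$, let $\mc J\wedge\mc J$ be the image of $\ext^2\mc J$ in $\ext^2\mc X$. Given two submodules $\mc J_1$ and $\mc J_2$, with intersection $\mc H$, set
\begin{equation}\label{eq:CVQ}
\mc C=\frac{\mc X}{\mc J_1+\mc J_2},\quad
\mc V=\frac{\ext^2\mc X}{\mc J_1\wedge\mc J_1+\mc J_2\wedge\mc J_2},\quad
\mc Q=\frac{(\mc J_1\wedge\mc J_1)\cap(\mc J_2\wedge\mc J_2)}{\mc H\wedge\mc H}.
\end{equation}
These constructions commute with localization, and all three modules vanish if some $\mc J_i$ equals $\mc X$. For a map $\phi$ with kernel and cokernel of finite length, put
$$\ind\phi=\len(\coker\phi)-\len(\ker\phi).$$
The index is additive under composition.

\begin{lemma}\label{lem:disjoint}
If $\mc C=0$, then $\mc V\cong\mc X/\mc J_1\otimes\mc X/\mc J_2$.
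\end{lemma}

\begin{proof}
Since $\mc X=\mc J_1+\mc J_2$, every $h\wedge x$ with $h\in\mc H$ vanishes in $\mc V$. We may therefore divide by $\mc H$ and assume that $\mc X=\mc J_1\oplus\mc J_2$. Then $\ext^2\mc X=\ext^2\mc J_1\oplus\ext^2\mc J_2\oplus(\mc J_2\otimes\mc J_1)$.
\end{proof}

The following is a standard fact about intersection multiplicities.

\begin{lemma}\label{lem:tensor}
Let $R$ be regular local of dimension $n$. For $1\le i\le n$, let $A_i$ be the cokernel of a square matrix $\alpha_i$ with determinant $f_i$. If $R/(f_1,\dots,f_n)$ has finite length, then $A_1\otimes\dots\otimes A_n$ has the same length.
\end{lemma}

\begin{proof}
We may assume that no $f_i$ is a unit. By induction, $B_j=A_1\otimes\dots\otimes A_j$ is Cohen--Macaulay with the same support as $R/(f_1,\dots,f_j)$. Indeed, $f_{j+1}$ is then injective on $B_j$, so $B_{j+1}$ is the cokernel of an injective endomorphism $\alpha_{j+1}$ of a sum of copies of $B_j$.

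For $B=B_{n-1}$, we claim that $\ind(\alpha_n\otimes B)=\ind(f_n\otimes B)$. Both sides are additive along a prime filtration of $B$. They vanish for the residue field, and they agree for a one-dimensional domain by \cite[Lem.~A.2.6]{Fulton}. Hence replacing $A_n$ by $R/(f_n)$ does not change the length. By symmetry, we can make this replacement in every factor.
\end{proof}

For the rest of the section, $R$ is a regular local ring of dimension two in which $2$ is a unit. We write $\mathfrak m$ for its maximal ideal and $\kappa$ for its residue field.

The next lemma is a local form of the classical identity $c_2(\ext^2\mc E)=\binom{\ell-1}{2}c_1(\mc E)^2+(\ell-2)c_2(\mc E)$ for vector bundles of rank $\ell$. It belongs to the theory of Adams operations with supports \cite{GS,Koeck}, but we give a direct proof.

\begin{lemma}\label{lem:index}
Let $\mc X'\subset\mc X$ be torsion-free modules of rank $\ell$ with $\mc X/\mc X'$ of finite length. Then $\ext^2\mc X'\to\ext^2\mc X$ has index $(\ell-2)\len(\mc X/\mc X')$.
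\end{lemma}

\begin{proof}
By additivity, we may assume that $\mc X/\mc X'\cong\kappa$. For a bounded complex $P$ of free modules, let $\lambda P$ be the direct summand of $P\otimes P$ on which the involution $x\otimes y\mapsto(-1)^{\deg x\deg y}y\otimes x$ acts by $-1$.

If $P$ resolves a torsion-free module $B$, then $\lambda P$ resolves $\ext^2B$. To see this, embed $B$ in a free module with quotient $D$. For $j\ge1$, we have $\Tor_j(B,B)\cong\Tor_{j+2}(D,D)=0$.

Fix a finite free resolution $P''$ of $\kappa$. Choose an exact sequence $0\to P'\to P\to P''\to0$ of finite free resolutions of $\mc X'$, $\mc X$, and $\kappa$. The filtration of $P\otimes P$ by $P'\otimes P'$ and $P'\otimes P+P\otimes P'$ is stable under the involution, so it gives an exact sequence
$$0\to P'\otimes P''\to\lambda P/\lambda P'\to\lambda P''\to0$$
of complexes with homology of finite length. The Euler characteristic of the middle complex is the index we seek. That of the first is the Euler characteristic of $P'\otimes\kappa$, which is $\ell$. That of the last is a constant $b$ depending only on $R$. So the index is $\ell+b$.

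To find $b$, consider $\mathfrak m\subset R$. Here $\ell=1$, while $\ext^2\mathfrak m\cong\kappa$ and $\ext^2R=0$. Thus $1+b=-1$.
\end{proof}

Call a torsion module \emph{pure} if it has no nonzero submodule of finite length. A pure module has projective dimension at most one. It is therefore the cokernel of a square matrix whose determinant generates its characteristic ideal.

\begin{proposition}\label{prop:key}
Let $\mc X$ be torsion-free of rank $\ell$. Suppose that $\mc X/\mc J_1$ and $\mc X/\mc J_2$ are pure, with coprime characteristic ideals $(f_1)$ and $(f_2)$. Then the modules \eqref{eq:CVQ} have finite length, and
$$\len(R/(f_1,f_2))=\len\mc V-\len\mc Q+(2-\ell)\len\mc C.$$
If $\mc C=0$, or if one of $\mc J_1$, $\mc J_2$, and $\mc X$ is free, then $\mc Q=0$.
\end{proposition}

\begin{proof}
At each nonmaximal prime, some $\mc J_i$ equals $\mc X$. This gives the finiteness.

If $A$ is pure, with presentation matrix $\alpha$, then $\Tor_1(A,B)$ vanishes whenever $\det\alpha$ is injective on $B$. In particular, it vanishes if $B$ is torsion-free, or if $B$ is pure with characteristic ideal prime to $\det\alpha$. Now let $J\subset B$ be torsion-free modules with $A=B/J$ pure. It follows that the maps $J\otimes J\to J\otimes B\to B\otimes B$ are injective. Hence $\ext^2J\to\ext^2B$ is injective, and we have an exact sequence
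\begin{equation}\label{eq:filt}
0\to J\otimes A\to B^{\otimes2}/J^{\otimes2}\to A\otimes B\to0.
\end{equation}

First suppose that $\mc C=0$. Set $A_i=\mc X/\mc J_i$, so that $\mc J_1/\mc H=A_2$ and $\mc J_2/\mc H=A_1$. The sequence \eqref{eq:filt} for $\mc H\subset\mc J_1$ maps to the one for $\mc J_2\subset\mc X$. The outer maps
$$\mc H\otimes A_2\to\mc J_2\otimes A_2\quad\text{and}\quad A_2\otimes\mc J_1\to A_2\otimes\mc X$$
are injective because $\Tor_1(A_1,A_2)=0$. So the middle map is injective. On antisymmetric parts, it is the map $\ext^2\mc J_1/\ext^2\mc H\to\ext^2\mc X/\ext^2\mc J_2$, whose kernel is $\mc Q$. Thus $\mc Q=0$, and the formula follows from Lemmas \ref{lem:disjoint} and \ref{lem:tensor}.

In general, put $\mc X'=\mc J_1+\mc J_2$. Each $\mc X'/\mc J_i$ is pure with characteristic ideal $(f_i)$. Consider the maps
$$\frac{\ext^2\mc J_1\oplus\ext^2\mc J_2}{\ext^2\mc H}\longrightarrow\ext^2\mc X'\longrightarrow\ext^2\mc X,$$
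where $\ext^2\mc H$ is embedded antidiagonally. The composite has kernel $\mc Q$ and cokernel $\mc V$. The first map has index $\len(R/(f_1,f_2))$ by the previous paragraph. The second has index $(\ell-2)\len\mc C$ by Lemma \ref{lem:index}. Adding the two gives the formula.

If $\mc X$ is free, then so is each $\mc J_i$. It remains, by symmetry, to treat the case that $\mc J_2$ is free. The module $\mc J_2/\mc H$ is pure, being a submodule of $\mc X/\mc J_1$, so $\mc H$ is free. The numerator of $\mc Q$ is then a torsion-free extension of $\mc Q$ by the free module $\ext^2\mc H$. This extension splits, since $\mc Q$ has finite length and $R$ has depth two. Hence $\mc Q=0$.
\end{proof}

\section{Central extensions}

We return to two CM types and identify the groups of Definition \ref{def:V}. The identification of $U$ is the argument of \cite[Prop.~7.5]{BCGKST}, which does not need the assumption $\ell=2$ made there.

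\begin{proposition}\label{prop:galois}
The commutator pairing induces an isomorphism $\ext^2_\Omega X_{\mc S}\cong U$. For an $\Omega$-submodule $J$ of $X_{\mc S}$, the largest subextension of $N/L$ that is abelian over $L^J$ is the fixed field of $J\wedge J$. In particular,
$$V^\psi\cong\frac{\ext^2X}{I_1\wedge I_1+I_2\wedge I_2}.$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:input}(v), the group $U$ is the quotient of the completed exterior square of $X_{\mc S}$ over $\zp$ by the closed span of the elements $gx\wedge y-x\wedge gy$. This quotient is the exterior square over $\Omega$, where no completion is needed because $X_{\mc S}$ is finitely generated. The commutators in $\Gal(N/L^J)$ are the $x\wedge y$ with $x,y\in J$. As $J$ is an $\Omega$-module, they span the closed subgroup $J\wedge J$.
\end{proof}

\begin{proposition}\label{prop:ram}
For $\p\in\mc T_1\cup\mc T_2$, the $\Omega$-submodule of $U$ generated by the inertia groups at primes over $\p$ is $I_\p\wedge I_\p$. Hence $M/L$ is unramified outside $\mc S_1\cap\mc S_2$. If $\mc T_1$ has one element, then $V$ is the largest quotient $\Omega$-module of $U$ with this property.
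\end{proposition}

\begin{proof}
Let $D\subset\Gal(N/K)$ be a decomposition group over $\p$. By Proposition \ref{prop:input}(i), it is also the inertia group, and $D^{\mathrm{ab}}$ is a quotient of the corresponding group $\mathfrak I_\p$. That group injects into $X_{\mc S}$ by Proposition \ref{prop:input}(ii). So the inertia group $D\cap U$ is the closed commutator subgroup of $D$, which is the closed span of the $x\wedge y$ with $x,y\in\mathfrak I_\p$. Since $\mathfrak I_\p$ generates $I_\p$ over $\Omega$, this proves the first statement. The others follow from Propositions \ref{prop:input}(ii) and \ref{prop:galois}.
\end{proof}

\begin{remark}
In \cite[Def.~1.4]{BCGKST}, the field $M$ is defined by the ramification condition in all cases. Suppose, however, that $\mc T_1$ consists of two primes of degree one. Then each $(I_\p\wedge I_\p)^\psi$ above is torsion, so the ramification condition leaves a quotient of $U^\psi$ of rank one. In this case, \cite[Thm.~D]{BCGKST} has to be read with $M$ as in Definition \ref{def:V}. The condition that we impose is the one used in the proof of \cite[Prop.~7.7]{BCGKST}.
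\end{remark}

\section{Main theorems}

We begin with the existence of the quotients $X_i'$.

\begin{lemma}\label{lem:shrink}
Let $T$ be the torsion submodule of $X$. There is a submodule $J_i\supset I_i+T$ such that $X_i'=X/J_i$ has characteristic ideal $(\mc L_i/\theta)$ and no nonzero pseudo-null submodule. For any such $J_i$ and any prime $\q$ not containing $\theta$, we have $T_\q=0$ and $J_{i,\q}=I_{i,\q}$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:pure}, the characteristic ideal of $T$ divides $\theta$. Hence that of $A=X/(I_i+T)$ is divisible by $\mc L_i/\theta$. For each height one prime $P$ dividing $\mc L_i/\theta$, choose a quotient of the $\La_P$-module $A_P$ whose length is the order of $\mc L_i/\theta$ at $P$. Take $X_i'$ to be the image of $A$ in the direct sum of these quotients. It has the required localizations at height one primes, and its associated primes have height one.

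For the last statement, $J_i/I_i$ is a submodule of $X_i$ with characteristic ideal $(\theta)$. Its associated primes have height one, so it is supported on primes containing $\theta$. Finally, $T$ injects into $J_i/I_i$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:galois} and Galois theory, $C'$, $V'$, and $Q'$ are the modules \eqref{eq:CVQ} for $\mc X=X_\tf$ and $\mc J_i=J_i/T$. They are pseudo-null because $\mc L_1/\theta$ and $\mc L_2/\theta$ are coprime. The largest pseudo-null submodule of $\La/(\mc L_1,\mc L_2)$ is
$$\theta\La/(\mc L_1,\mc L_2)\cong\La/(\mc L_1/\theta,\mc L_2/\theta).$$
The formula now follows from Proposition \ref{prop:key}, applied over $\La_\q$ for each prime $\q$ of height two. That proposition also gives $Q'_\q=0$ if $(X_\tf)_\q$ is free. If $\theta\notin\q$, then $\mc X_\q=X_\q$ and $\mc J_{i,\q}=I_{i,\q}$ by Lemma \ref{lem:shrink}. Lemma \ref{lem:onefree} then shows that one of the conditions for the vanishing of $Q'_\q$ holds.
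\end{proof}

\begin{proof}[Proof of Theorem A]
If $\theta$ is a unit, then $T=0$ and $J_i=I_i$. Thus $V'=V^\psi$ and $C'=X^\psi_{\mc S_1\cap\mc S_2}$, and $c_2(Q')=0$. So part (ii) is a case of Theorem B.

For (i), let $\q$ be any prime, with residue field $\kappa$. If $\mc L_i\notin\q$ for some $i$, then $X_\q=I_{i,\q}$ by Corollary \ref{cor:pure}, and both Galois groups vanish at $\q$. Otherwise, there are nonzero linear forms $\phi_1$ and $\phi_2$ on $X\otimes\kappa$ that vanish on $I_1$ and $I_2$, respectively. If they are independent, then $\phi_1\wedge\phi_2$ is a nonzero form on $V^\psi\otimes\kappa$. If they are dependent, then $\phi_1$ is a nonzero form on $X^\psi_{\mc S_1\cap\mc S_2}\otimes\kappa$. In the latter case, if $\ell\ge2$, we can choose $\phi$ independent of $\phi_1$, and $\phi_1\wedge\phi$ is a nonzero form on $V^\psi\otimes\kappa$.
\end{proof}

The two characteristic ideals by themselves bound $V^\psi$ from both sides.

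\begin{corollary}
Let $\ell\ge2$, let $\mc L_1$ and $\mc L_2$ be coprime, and set $c=c_2(\La/(\mc L_1,\mc L_2))$. Then
$$c\le c_2(V^\psi)\le(\ell-1)c.$$
For $\ell\ge3$, we have $c_2(V^\psi)=c$ if and only if $X^\psi_{\mc S_1\cap\mc S_2}$ is supported in codimension at least three.
\end{corollary}

\begin{proof}
At a height two prime, $\mc L_2$ kills the pure module $X_2$, so $X^\psi_{\mc S_1\cap\mc S_2}$ is a quotient of $X_1/\mc L_2X_1$. Lemma \ref{lem:tensor} gives $0\le c_2(X^\psi_{\mc S_1\cap\mc S_2})\le c$. Now apply \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:rank1}
Suppose that $\ell=1$, that \eqref{eq:hyp} holds, and that $\theta$ is a unit. The $I_i$ are then free of rank one \cite[Sect.~1]{BCGKST}, so $V^\psi=\ext^2X$. Lemma \ref{lem:index}, applied to the inclusion of $X$ in its reflexive hull $X^{**}$, gives $c_2(V^\psi)=c_2(X^{**}/X)$. By duality \cite[Prop.~2.7 and Rem.~5.11]{BCGKST}, this is the term of \cite[Thm.~C]{BCGKST} attached to $\omega\psi^{-1}$.
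\end{remark}

\begin{remark}
For abstract modules, one cannot remove coprimality merely by writing $t_2$ for $c_2$ in \eqref{eq:main}. Let $R$ be as in Proposition \ref{prop:key}, with $\mathfrak m=(x,y)$. Take $\mc X=R^3$, $\mc J_1=xR\oplus yR\oplus R$, and $\mc J_2=R\oplus R\oplus xR$. Then $\mc C=0$ and $R/(f_1,f_2)=R/(x)$ is pure, while $\mc V\cong R/(x)\oplus\kappa$. This is why Theorem B uses the fields $K_i'$.
\end{remark}

\section{Higher terms of the lower central series}\label{s:lcs}

Let $\mc S$ be a union of $n\ge2$ distinct CM types, and suppose that $(\mc L_1,\dots,\mc L_n)$ has height at least $n$. Then $X$ is torsion-free by Corollary \ref{cor:pure}. Let $\mathrm{gr}_k\Pi$ be the $k$th graded piece of the closed lower central series of $\Pi$, so that $\mathrm{gr}_1\Pi=X_{\mc S}$. The iterated commutator $[x_1,[x_2,\dots,[x_{k-1},x_k]\cdots]]$ induces a surjection
$$\beta_k\colon X_{\mc S}\,\hat\otimes_{\zp}\cdots\hat\otimes_{\zp}\,X_{\mc S}\to\mathrm{gr}_k\Pi.$$
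The source of $\beta_k$ also surjects onto the $k$th tensor power $X^{\otimes k}$ of $X$ over $\La$.

\begin{definition}
For $k\ge2$, let $U_k$ be the quotient of $X^{\otimes k}$ by the $\La$-span of the image of $\ker\beta_k$. Write $\{x_1,\dots,x_k\}$ for the class of $x_1\otimes\dots\otimes x_k$. Let $V_k$ be the quotient of $U_k$ by the span of the classes whose entries all lie in the same $I_i$.
\end{definition}

Thus $U_k$ is the largest quotient of $\mathrm{gr}_k\Pi$ in which the commutator is a $\La$-multilinear function on $X$. Its quotient $V_k$ is the largest one for which the corresponding field has Galois group of nilpotency class less than $k$ over each $K_i$. By Proposition \ref{prop:input}(v), we have $U_2=\ext^2X$.

We use the following facts on free Lie rings \cite{Reutenauer}. The degree $k$ part $\Lie_k(\Z^\ell)$ is spanned by the iterated brackets above. It is a direct summand of the abelian group $(\Z^\ell)^{\otimes k}$, and for $\ell\ge2$ its rank $r_k$ is asymptotic to $\ell^k/k$. Any bracket involving each of $x_1,\dots,x_n$ exactly once is an integral combination of the $(n-1)!$ iterated brackets ending in $x_n$.

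The next lemma uses unipotent representations in the manner of \cite{Dwyer}.

\begin{lemma}\label{lem:delta}
There is a $\La$-linear map $\delta\colon U_k\to X^{\otimes k}$ that sends $\{x_1,\dots,x_k\}$ to the iterated bracket of $x_1,\dots,x_k$ in the tensor algebra.
\end{lemma}

\begin{proof}
We first show that the continuous cohomology group $\mathrm H^2(\Pi,\qp)$ vanishes. After scaling, a continuous cocycle defines a central extension of $\Pi$ by $\zp$. We have $\mathrm H_2(\Pi,\zp)=0$ by Proposition \ref{prop:input}(v). The five-term homology sequence therefore shows that the extension is pulled back from an abelian extension of $X_{\mc S}$ by $\zp$. As $X_{\mc S}$ is a Noetherian $\Omega$-module, its $p$-power torsion is killed by some $p^a$. Multiplication by $p^a$ on $X_{\mc S}$ then factors through a torsion-free, hence projective, abelian pro-$p$ group. So $p^a$ kills the class of the extension.

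Let $\phi_1,\dots,\phi_k\colon X\to\zp$ be continuous homomorphisms, viewed as characters of $\Pi$. There is a continuous homomorphism from $\Pi$ to the group of upper unitriangular matrices of size $k+1$ over $\qp$ with superdiagonal $(\phi_1,\dots,\phi_k)$. Indeed, the obstructions to filling in the successive diagonals lie in sums of copies of $\mathrm H^2(\Pi,\qp)$. The upper right entry defines a continuous homomorphism on $\mathrm{gr}_k\Pi$. By matrix multiplication, its composite with $\beta_k$ is $(\phi_1\otimes\dots\otimes\phi_k)\circ\tilde\delta$, where $\tilde\delta$ is the signed sum of permutations of tensor factors that expands the iterated bracket.

As a torsion-free abelian pro-$p$ group, $X$ is a product of copies of $\zp$. So the maps $\phi_1\otimes\dots\otimes\phi_k$ separate the points of its completed tensor power over $\zp$. Hence $\tilde\delta$ kills the image of $\ker\beta_k$ in that tensor power, and therefore in $X^{\otimes k}$. As $\tilde\delta$ is $\La$-linear on $X^{\otimes k}$, it factors through $U_k$.
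\end{proof}

Under \eqref{eq:hyp}, each $X_i=Y_{\mc S_i}^\psi$ has projective dimension at most one by Proposition \ref{prop:input}(iii), and each $I_i$ is free \cite[Sect.~1]{BCGKST}. Theorem C therefore follows from Lemma \ref{lem:tensor} and the next two theorems, neither of which assumes \eqref{eq:hyp}.

\begin{theorem}
Let $\q$ be a prime of any height such that $X_\q\to\bigoplus_iX_{i,\q}$ is surjective. Then $V_{n,\q}$ is a direct sum of $(n-1)!$ copies of $(X_1\otimes\dots\otimes X_n)_\q$.
\end{theorem}

\begin{proof}
We localize at $\q$ throughout. Put $H=\bigcap_iI_i$ and $B_i=\bigcap_{j\ne i}I_j$. By surjectivity, $B_i/H\cong X_i$ and $X=\sum_iB_i$. Consider a class $\{y_1,\dots,y_n\}$ with $y_a\in B_{i_a}$. If some $j$ is not among the $i_a$, then all entries lie in $I_j$, and the class vanishes in $V_n$. Hence $V_n$ is spanned by the classes
$$\{x_{\sigma(1)},\dots,x_{\sigma(n-1)},x_n\}$$
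with $x_i\in B_i$ and $\sigma$ a permutation of $\{1,\dots,n-1\}$. If some $x_j$ lies in $H$, then again all entries lie in $I_j$. We thus obtain a surjection $\bigoplus_\sigma X_1\otimes\dots\otimes X_n\to V_n$.

For each $\sigma$, compose $\delta$ with the projection to $X_{\sigma(1)}\otimes\dots\otimes X_{\sigma(n-1)}\otimes X_n$. The composite factors through $V_n$. In the expansion of the displayed bracket, the only word ending in $x_n$ is $x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n-1)}\otimes x_n$, and it has coefficient one. Since $x_i$ vanishes in $X_j$ for $j\ne i$, these maps together give a left inverse of the surjection.
\end{proof}

\begin{theorem}
Let $\ell\ge2$, and let $\q$ be a prime of height $n$ at which $X$ and all $I_i$ are free. Let $m$ be the length of $\La_\q/(\mc L_1,\dots,\mc L_n)$. Then each $V_{k,\q}$ has finite length, and $\len(V_{k,\q})/(k^{n-1}\ell^{k-n})$ tends to $m$.
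\end{theorem}

\begin{proof}
Put $R=\La_\q$, and choose elements of $X$ that form a basis of $X_\q$. Then $I_{i,\q}=\alpha_iR^\ell$ for a matrix $\alpha_i$ with determinant $\mc L_i$. Taking commutators of the basis elements gives a surjection $R\otimes\Lie_k(\Z^\ell)\to U_{k,\q}$. It is injective, because its composite with $\delta$ is the standard inclusion in $(R^\ell)^{\otimes k}$. Let $\rho$ denote the action of $\ell\times\ell$ matrices on $\Lie_k$. Its entries are polynomials over $\Z$, and
$$V_{k,\q}\cong R^{r_k}\Big/\sum_{i=1}^n\rho(\alpha_i)R^{r_k}.$$

Write $\Lie_k(\Q^\ell)=W_1\oplus\dots\oplus W_t$ as a sum of irreducible representations of $\mathrm{GL}_\ell$. The highest weight of each summand is a partition $\lambda_1\ge\dots\ge\lambda_\ell\ge0$ of $k$. Fix $0<\epsilon<1/\ell$. Call a summand balanced if $|\lambda_a-k/\ell|\le\epsilon k$ for all $a$, and list the unbalanced summands first.

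Let $b_k$ be the total dimension of the unbalanced summands. The multiplicity of a highest weight $\lambda$ is at most the number of words of length $k$ in $\ell$ letters in which the $a$th letter occurs $\lambda_a$ times. Each summand has dimension at most $(k+1)^{\ell^2}$ by the Weyl dimension formula. Hoeffding's inequality therefore gives
$$b_k\le(k+1)^{\ell^2}\cdot2\ell e^{-2\epsilon^2k}\ell^k,$$
so $b_k/r_k$ tends to zero.

Choose a basis of $\Lie_k(\Z^\ell)$ adapted to its intersections with the spaces $W_1\oplus\dots\oplus W_j$. Then $\rho$ is block triangular. Let $\rho_j$ be the diagonal block for $W_j$, with highest weight $\lambda$. For a generic matrix $g$, the matrices
$$\det(g)^{-\lambda_\ell}\rho_j(g)\quad\text{and}\quad\det(g)^{\lambda_1}\rho_j(g)^{-1}$$
have entries in $\Q[g]$, because the first, and the transpose of the second, are irreducible representations with nonnegative highest weights. Their entries also lie in $\Z[g,\det(g)^{-1}]$, and hence in $\Z[g]$ by Gauss's lemma.

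The module $R/(\mc L_1^s,\dots,\mc L_n^s)$ has length $s^nm$ for every $s\ge1$. The block decomposition induces a filtration of $V_{k,\q}$ whose $j$th graded piece has $\dim W_j$ generators and is killed by each $\mc L_i^{\lambda_1}$. Therefore
$$\len(V_{k,\q})\le r_k(k/\ell+\epsilon k)^nm+b_kk^nm.$$
Next, let $s=\lceil k/\ell-\epsilon k\rceil$, and pass to the quotient of $\Lie_k(\Z^\ell)$ by the unbalanced blocks. Over $\Q$, this is the direct sum of the balanced $W_j$, so $\det(g)^s$ divides all entries of the matrix by which $g$ acts. By Gauss's lemma, it does so over $\Z$. Thus $V_{k,\q}$ surjects onto $r_k-b_k$ copies of $R/(\mc L_1^s,\dots,\mc L_n^s)$, and
$$\len(V_{k,\q})\ge(r_k-b_k)(k/\ell-\epsilon k)^nm.$$
Since $r_k\sim\ell^k/k$ and $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{rem:n3}
Put $V_1=X/\sum_iI_i$. For abstract modules with $n=\ell=3$, no fixed linear combination of the lengths of $V_1$, $V_2$, and $V_3$ equals $m$. Let $R=\Q[\![x_1,x_2,x_3]\!]$ and $X=R^3$, with coordinate forms $u,v,w$. Take $U_k=\Lie_k(X)$ and $I_i=\phi_i^{-1}(x_iR)$, where $(\phi_1,\phi_2,\phi_3)$ is
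$$(u,v,w),\qquad(u,u,v),\qquad\text{or}\qquad(u,v,u+v).$$
Then $m=1$ in all three cases, while the triples of lengths are $(0,0,2)$, $(0,1,8)$, and $(0,1,6)$, respectively.

In the first two cases, a basis vector of $\Lie_k(X)$ of weight $(a,b,c)$ contributes $abc$ and $a^2b$, respectively. In the third, write $X=Z\oplus R$ with $Z=R^2$. Then
$$\Lie_2(X)=\ext^2Z\oplus Z,\qquad\Lie_3(X)=(Z\otimes\ext^2Z)\oplus\ext^2Z\oplus\mathrm{Sym}^2Z\oplus Z.$$
The summands $Z$ and $\mathrm{Sym}^2Z$ contribute nothing, by Nakayama's lemma, and $\ext^2Z$ contributes $1$. The remaining summand contributes the length of $Z/\sum_ix_i(I_i\cap Z)$, which is $5$.
\end{remark}

\end{document}
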